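\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{nquest}{Question}

\newcommand{\cA}{\mathcal A}
\newcommand{\ccC}{\mathscr C}
\newcommand{\ccD}{\mathscr D}
\newcommand{\ccG}{\mathscr G}
\newcommand{\ccH}{\mathscr H}
\newcommand{\PP}{\mathbb P}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vn}{\varnothing}

\begin{document}

\title[Transfinite canonical Ramsey theorem]{Canonical Ramsey theorem for infinite graphs with forest-like local structure}
\author{Claude}
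\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Shelah and of Komj\'ath and Shelah, we prove that the following is consistent with ZFC. For every well-ordered graph~$F$, of any cardinality, every cardinal~$\mu$, and every integer~$n$ there is a graph~$H$ with two properties. Every edge colouring of~$H$ is canonical on some induced copy of~$F$, which can be taken monochromatic if at most~$\mu$ colours are used. Every subgraph of~$H$ on at most~$n$ vertices is homomorphic to a forest of copies of~$F$.

Up to homomorphisms this local structure is best possible. In particular, if~$F$ is not bipartite, then~$H$ can have the same odd girth, so that a statement proposed by Reiher is consistent. The theorem extends to all relational structures and to colourings of arbitrary finite substructures. By a result of Hajnal and Komj\'ath it cannot be proved in ZFC.
\end{abstract}

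\maketitle

\section{Introduction}

\subsection{Transfinite structural Ramsey theory}
For graphs $F$, $H$ and a cardinal~$\mu$ the arrow
\[
	H\lra(F)_\mu
\]
expresses that, however the edges of~$H$ are coloured with~$\mu$ colours, some \emph{induced} copy of~$F$ is monochromatic. When~$F$ and~$\mu$ are finite, such a graph~$H$ exists by the work of Deuber~\cite{D75}, Erd\H os, Hajnal, and P\'osa~\cite{EHP75}, and R\"odl~\cite{R76}.

In this finite case much is known about how sparse~$H$ can be. Following Folkman~\cite{F70}, Ne\v set\v ril and R\"odl showed that one can preserve the clique number~\cite{NR76} and the odd girth~\cite{NR79}. The work of Hubi\v cka and Ne\v set\v ril~\cite{HN19} gives a common reason for both results: all small subgraphs of~$H$ can be made homomorphic to tree-like amalgams of copies of~$F$ (see \cite[Theorem~6.11]{HK26}). Reiher and R\"odl~\cite{RR23} replaced these homomorphisms by embeddings and thereby preserved the girth. Recently Az\'ocar Carvajal, Basu, Reiher, R\"odl, Santos, and Schacht~\cite{ABRRSS} preserved the clique number, the odd girth, and distances for canonical colourings.

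Far less is known when~$F$ or~$\mu$ is infinite. Ramsey graphs exist if~$F$ is countable and~$\mu$ is finite~\cite{EHP75} and, as Hajnal~\cite{H91} proved, if~$F$ is finite and~$\mu$ is arbitrary. The general problem is independent of ZFC. Hajnal and Komj\'ath~\cite{HK88} found a model in which some graph of size~$\aleph_1$ has no Ramsey graph for two colours, while Shelah~\cite{S89} found a model in which Ramsey graphs always exist. Addressing a problem of Erd\H os and Hajnal~\cite{EH67}, Shelah also showed that consistently there is a $K_4$-free graph~$H$ with $H\lra(K_3)_{\aleph_0}$. Komj\'ath and Shelah~\cite{KS93} then proved it consistent that~$H$ can always omit the complete graphs that~$F$ omits.

These results give no control over longer cycles. The girth itself cannot be preserved. Indeed, if $H\lra(F)_{\aleph_0}$ and~$F$ is not bipartite, then~$H$ has uncountable chromatic number and hence contains a four-cycle~\cite{EH66}. At the end of his survey~\cite{R24}, Reiher discusses the prospects of a transfinite girth Ramsey theory and raises the possibility that the \emph{odd girth}, the length of a shortest odd cycle, can be preserved for every number of colours. As far as we know, this was not known to be consistent even for finite graphs~$F$.

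We prove its consistency for all graphs. More generally, we determine the local structure of transfinite Ramsey graphs up to homomorphisms (see Theorems~\ref{thm:graphs} and~\ref{thm:main}). The method is a transfinite substitute for the partite construction.

\subsection{Canonical colourings and forests of copies}
Throughout, \emph{ordered} means that the vertex set is well-ordered, and $\binom HF$ denotes the set of ordered induced copies of~$F$ in~$H$. An edge colouring of an ordered graph is \emph{canonical}~\cite{ER50} if one of the following holds:
\begin{enumerate}[label=(\roman*)]
	\item all edges have the same colour;
	\item two edges have the same colour exactly when their smaller ends agree;
	\item two edges have the same colour exactly when their larger ends agree;
	\item no two edges have the same colour.
\end{enumerate}

A \emph{forest of copies of~$F$} is obtained as follows. Place disjoint copies of~$F$ at the nodes of a finite tree. For any two neighbouring copies identify nothing, or a vertex with a vertex, or an edge with an edge in an order preserving way. For graphs our main result reads as follows.

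\begin{thm}\label{thm:graphs}
If \textup{ZFC} is consistent, then so is \textup{ZFC} together with the following statement. For every ordered graph~$F$, every cardinal $\mu\ge1$, and every integer $n\ge1$ there are an ordered graph~$H$ and a system $\ccH\subseteq\binom HF$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
	\item every colouring of $E(H)$ is canonical on some member of~$\ccH$, and every colouring with at most~$\mu$ colours is constant on some member of~$\ccH$;
	\item every subgraph of~$H$ with at most~$n$ vertices is homomorphic to a forest of copies of~$F$;
	\item every clique of~$H$, finite or infinite, has the order type of a clique of~$F$;
	\item if two vertices of a copy $F_\star\in\ccH$ have distance less than~$n$ in~$H$, then they have the same distance in~$F_\star$.
\end{enumerate}
\end{thm}

No large cardinals are needed. Forests of copies of~$F$ have the odd girth of~$F$, so we obtain the statement proposed in~\cite{R24}.

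\begin{cor}\label{cor:odd}
It is consistent that for every non-bipartite graph~$F$ and every cardinal~$\mu$ there is a graph~$H$ of the same odd girth with $H\lra(F)_\mu$.
\end{cor}

We can also say exactly which graphs may replace~$K_4$ in the problem of Erd\H os and Hajnal.

\begin{cor}\label{cor:triangle}
It is consistent that the following are equivalent for every finite graph~$G$.
\begin{enumerate}[label=\textup{(\roman*)}]
	\item Some graph without a subgraph isomorphic to~$G$ is not a union of countably many triangle-free graphs.
	\item $\chi(G)\ge4$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:graphs} is sharp in several respects. By~\cite{HK88} its statement is not provable in ZFC, so it is independent. Homomorphic images of forests cannot be avoided (Proposition~\ref{prop:optimal}), and the four-cycles mentioned above show that~(b) fails for embeddings. Finally, the copies in~$\ccH$ cannot be required to have the clean intersections of~\cite{ABRRSS} (Proposition~\ref{prop:limits}). What we do not decide is whether the theorem holds in ZFC when~$F$ is finite and~$\mu$ is infinite.

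\section{Overview of the proof}\label{sec:overview}

We first state the theorem for general structures and then reduce it to two propositions. One of them supplies an initial Ramsey system and the other one improves the local structure of any given Ramsey system.

Let~$L$ be a set of relation symbols of finite positive arities. Substructures are always induced, and $C[X]$ is the substructure of~$C$ on~$X$. The ordering of an ordered structure is not part of~$L$. Copies have to respect it, but homomorphisms need not. A structure is \emph{irreducible} if any two distinct vertices occur together in a tuple of one of its relations. It is the \emph{free union} of two substructures if each of its vertices and each of its tuples lies in one of them.

An \emph{instance} $(L,B,\cA,\mu,n)$ consists of a language~$L$, a non-empty ordered $L$-structure~$B$, a finite set~$\cA$ of finite ordered $L$-structures, a cardinal $\mu\ge1$, and an integer $n\ge1$. We require that the members of~$\cA$ are pairwise non-isomorphic, that~$\cA$ contains the empty structure, and that it is closed under substructures up to isomorphism. We let $a\ge1$ be an upper bound on the sizes of its members.

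An \emph{$\cA$-set} in an ordered structure is the vertex set of a copy of a member of~$\cA$. For $X=\{x_1<\dots<x_j\}$ and $I\subseteq[j]$ we put $X_I=\{x_i\colon i\in I\}$. A colouring~$\varphi$ of the $\cA$-sets of~$B$ is \emph{canonical} if for every $A\in\cA$ there is a set~$I$ such that all $X,X'\in\binom BA$ satisfy
\[
	\varphi(X)=\varphi(X')\quad\Longleftrightarrow\quad X_I=X'_I\,.
\]
It is \emph{homogeneous} if one can always take $I=\vn$.

\begin{dfn}
Let~$T$ be a finite tree and let $(B_t)_{t\in V(T)}$ be disjoint copies of~$B$. For every edge~$st$ of~$T$ choose isomorphic $\cA$-sets in~$B_s$ and~$B_t$ and identify them by the increasing bijection. The resulting union of the structures~$B_t$ is an \emph{$\cA$-forest of copies of~$B$}.
\end{dfn}

\begin{dfn}
A \emph{witness} for an instance is an ordered $L$-structure~$C$ together with a system $\ccC\subseteq\binom CB$ having the following properties.
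\begin{enumerate}[label=(W\arabic*)]
	\item Every colouring of the $\cA$-sets of~$C$ is canonical on some member of~$\ccC$, and every such colouring with at most~$\mu$ colours is homogeneous on some member of~$\ccC$.
	\item For every $B_\star\in\ccC$ and every set~$X$ of at most~$n$ vertices there is a homomorphism from $C[X]$ to an $\cA$-forest of copies of~$B$. It can be chosen to agree on $X\cap V(B_\star)$ with the increasing isomorphism from~$B_\star$ to one of the copies forming the forest.
	\item Every irreducible substructure of~$C$, finite or infinite, has an increasing embedding into~$B$.
\end{enumerate}
\end{dfn}

A forcing notion is \emph{$\kappa$-closed} if every descending sequence of length less than~$\kappa$ has a lower bound. Here is the strong form of Theorem~\ref{thm:graphs}.

\begin{thm}\label{thm:main}
For every instance and every regular cardinal~$\kappa$ some $\kappa$-closed forcing notion adds a witness. Moreover, if \textup{ZFC} is consistent, then it is consistent that every instance has a witness.
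\end{thm}

To specialise this to graphs we need an elementary observation.

\begin{fact}\label{fact:forest}
A forest of copies of a graph~$F$ has the same odd girth as~$F$, and each of the copies forming it is an isometric subgraph. Forests of triangles are $3$-colourable.
\end{fact}

\begin{proof}
Starting from any of its copies, the forest can be built by repeatedly attaching a new copy along a clique with at most two vertices. Suppose that two graphs are glued along such a clique. An excursion of a path into one of them can be replaced by a vertex or an edge of the clique, so both are isometric in the union. A shortest odd cycle has no chords. Hence it stays connected when the clique is deleted, and so it lies in one of the two graphs. Finally, proper $3$-colourings of the two graphs agree on the clique after a permutation of the colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs} and Corollary~\ref{cor:odd}]
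Apply Theorem~\ref{thm:main} to $B=F$ and $\cA=\{\vn,K_1,K_2\}$. By~(W3) the edge relation of the witness is symmetric and irreflexive, so the witness is a graph~$H$. Parts (a), (b), and~(c) follow from (W1), (W2), and~(W3).

For~(d), consider a path of length less than~$n$ between two vertices of~$F_\star$. By~(W2) it is mapped to a walk between the corresponding vertices of a copy in a forest, and Fact~\ref{fact:forest} applies. For the corollary, well-order~$F$ and let~$n$ be its odd girth. A shorter odd cycle in~$H$ would yield a shorter odd closed walk in a forest, contrary to Fact~\ref{fact:forest}.
\end{proof}

From now on we fix an instance. In order to keep track of the copies of~$B$ we enlarge the language. For every non-empty finite $X\subseteq V(B)$ we introduce a symbol~$R_X$ of arity~$|X|$, called a \emph{mark}. We let $R_X=R_{X'}$ if $X=X'$ or if $X$ and~$X'$ are isomorphic $\cA$-sets; otherwise the two marks are different. Let~$L^+$ be the resulting language, and let~$B^+$ be the expansion of~$B$ in which the increasing enumeration of each~$X$ carries the mark~$R_X$.

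As~$\cA$ is closed under substructures, all copies of a given $A\in\cA$ induce the same ordered substructure~$A^+$ of~$B^+$. So every $\cA$-forest of copies of~$B$ expands to a forest of copies of~$B^+$. We call a finite $L^+$-structure \emph{arboreal} if it has a homomorphism to such a forest.

\begin{dfn}\label{dfn:tame}
For $m\ge1$ an $L^+$-structure is \emph{$m$-tame} if
\begin{enumerate}[label=(T\arabic*)]
	\item each of its finite irreducible substructures embeds into~$B^+$
	\item and each of its substructures with at most~$m$ vertices is arboreal.
\end{enumerate}
Every $L^+$-structure is \emph{$0$-tame}.
\end{dfn}

\begin{dfn}
A \emph{system} $(G,\ccG)$ consists of an ordered $L^+$-structure~$G$, all of whose marked tuples are strictly increasing, and a set~$\ccG$ of increasing homomorphisms from~$B^+$ to~$G$. It is \emph{induced} if all members of~$\ccG$ are embeddings, and \emph{$m$-tame} if~$G$ is.

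A \emph{colouring} of the system is a family $\varphi=(\varphi_A)_{A\in\cA}$, where~$\varphi_A$ assigns an ordinal to every set of~$|A|$ vertices of~$G$. Each $g\in\ccG$ pulls~$\varphi$ back to the colouring of the $\cA$-sets of~$B$ that gives $X\in\binom BA$ the colour $\varphi_A(g[X])$. The system is \emph{Ramsey} if every colouring has a canonical pullback and every colouring with values below~$\mu$ has a homogeneous pullback.
\end{dfn}

The first proposition follows from classical partition theorems and is proved in~\S\ref{sec:prelim}.

\begin{prop}\label{prop:start}
There is a Ramsey system.
\end{prop}

The second one carries the main work and is proved in~\S\ref{sec:generic}.

\begin{prop}\label{prop:step}
Let $m\ge0$ and let $(G,\ccG)$ be a Ramsey system. If $m\ge1$, suppose in addition that it is induced and $(m-1)$-tame. Then for every regular cardinal~$\kappa$ some $\kappa$-closed forcing notion adds an induced $m$-tame Ramsey system.
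\end{prop}

Gaining one unit of~$m$ at a time, with the previous system serving as the base of the next one, is the scheme of the iterated partite construction (see \cite{HN19} and \cite[\S6]{ABRRSS}). The idea of adding the Ramsey structure generically is due to Shelah~\cite{S89}, see also~\cite{KS93}.

What joins the two is the following device. We decide the colours of all $\cA$-sets in an entire copy of~$G$, even though~$G$ contains forbidden configurations and thus cannot occur in the generic structure. The decisions are arranged so that deleting all vertices of~$G$ outside one copy of~$B$ leaves a legitimate condition, which still decides the colours on that copy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with Proposition~\ref{prop:start} and apply Proposition~\ref{prop:step} for $m=0,\dots,n$, each time in the preceding extension. This finite iteration is $\kappa$-closed and adds an induced $n$-tame Ramsey system $(G,\ccG)$. Let~$C$ be the $L$-reduct of~$G$ and let~$\ccC$ consist of the images of the members of~$\ccG$. Property~(W1) holds because colours can be renamed as ordinals, and sets that are not copies of~$A$ can be given the $\varphi_A$-colour~$0$.

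For~(W2) take a homomorphism~$h$ from $G[X]$ to a forest of copies of~$B^+$. Let $W\subseteq V(B)$ correspond to $X\cap V(B_\star)$; we may assume $W\ne\vn$. The increasing enumeration of $X\cap V(B_\star)$ is marked by~$R_W$, and hence so is its image. If~$W$ is not an $\cA$-set, then this image enumerates the set~$W$ in one of the copies, as required. Otherwise it enumerates an $\cA$-set isomorphic to~$W$, and we attach one more copy of~$B^+$ by identifying its set~$W$ with this image.

For~(W3) let $C[X]$ be irreducible. Any two vertices of~$X$ occur in a common tuple, and by~(T1) the entries of this tuple induce a substructure embedding into~$B^+$. So every increasing pair from~$X$ is marked. Therefore each finite $Z\subseteq X$ is irreducible in~$G$ and has an embedding into~$B^+$, which is increasing because it preserves marks. If $|Z|>a$, then the mark on~$Z$ shows that this embedding is unique. For infinite~$X$ these unique embeddings combine to an embedding of $G[X]$.

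The last assertion follows by a standard iteration. A witness remains a witness in every extension that adds no sequences of ordinals of length $|V(C)|+\mu+\aleph_0$. Work in the constructible universe and fix a function~$b$ on the ordinals that takes every set as a value unboundedly often. Define an iteration $(\PP_\alpha,\dot{\mathbb Q}_\alpha)$ along the ordinals, with inverse limits at all limit stages, as follows.

At stage~$\alpha$ choose a regular cardinal~$\kappa_\alpha$ larger than~$\alpha$, than all earlier~$\kappa_\beta$, and than all possible values of $|V(C)|+\mu+\aleph_0$ for the witnesses added so far. If $b(\alpha)$ is a $\PP_\alpha$-name and denotes an instance, let $\dot{\mathbb Q}_\alpha$ be a $\kappa_\alpha$-closed forcing notion adding a witness for it. Otherwise let $\dot{\mathbb Q}_\alpha$ be trivial.

For every~$\alpha$ the union of this iteration factors as~$\PP_\alpha$ followed by a $\kappa_\alpha$-closed tail. Class iterations of this kind preserve ZFC, and every set in the extension appears at some stage (see, e.g.,~\cite{R07} and \cite[Chapter~21]{J03}). So every instance in the final model receives a witness at some stage, and the tail preserves it.
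\end{proof}

\section{Forests, partitions, and free sets}\label{sec:prelim}

The only property of forests needed for Proposition~\ref{prop:step} is that they can be glued together.

\begin{lemma}\label{lem:glue}
Let a finite $L^+$-structure~$X$ be the free union of two arboreal substructures $X_1$ and~$X_2$. If their intersection is isomorphic to~$A^+$ for some $A\in\cA$, then~$X$ is arboreal.
\end{lemma}

\begin{proof}
For $i=1,2$ let~$h_i$ be a homomorphism from~$X_i$ to a forest~$\Phi_i$, the two forests being disjoint. If~$A$ is not empty, then some enumeration~$\bar u$ of the intersection carries the mark belonging to the copies of~$A$. Hence $h_i(\bar u)$ is the increasing enumeration of a copy of~$A$ inside one of the copies forming~$\Phi_i$. Join the two corresponding tree nodes by an edge and identify $h_1(\bar u)$ with $h_2(\bar u)$. If~$A$ is empty, join any two nodes and identify nothing. In both cases $h_1\cup h_2$ is a homomorphism to the new forest.
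\end{proof}

Next we recall two theorems of Erd\H os and Rado. The first~\cite{ER56} says that for every cardinal~$\varrho$ and every positive integer~$j$ there is a cardinal~$\vartheta$ such that every colouring of the $j$-subsets of~$\vartheta$ with finitely many colours is constant on the $j$-subsets of some set of order type~$\varrho$. The second~\cite{ER50} says that for every colouring~$\varphi$ of the $j$-subsets of~$\omega$ there are an infinite $N\subseteq\omega$ and $I\subseteq[j]$ such that $j$-subsets $X$, $X'$ of~$N$ have the same colour exactly when $X_I=X'_I$.

\begin{proof}[Proof of Proposition~\ref{prop:start}]
Put $\varrho=(|V(B)|+\mu+\aleph_0)^+$ and let~$\vartheta$ be given by the first theorem for $j=2a$. Let~$G$ have vertex set~$\vartheta$, let the relations from~$L$ hold for all tuples, and let all marks hold for all strictly increasing tuples. Let~$\ccG$ be the set of all increasing maps from $V(B)$ to~$\vartheta$.

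Given a colouring~$\varphi$, colour each $2a$-subset of~$\vartheta$ by recording, for every $A\in\cA$, which of its $|A|$-subsets have equal $\varphi_A$-colours. We obtain a set~$W$ of order type~$\varrho$ in which the truth of $\varphi_A(X)=\varphi_A(X')$ depends only on~$A$ and on the relative position of $X$ and~$X'$. Apply the second theorem to the first~$\omega$ elements of~$W$. All relative positions occur in every infinite subset, so for each~$A$ there is a set~$I$ such that $\varphi_A(X)=\varphi_A(X')$ is equivalent to $X_I=X'_I$ throughout~$W$.

If $I\ne\vn$, then~$\varphi_A$ takes $\varrho>\mu$ values. Hence any increasing map from $V(B)$ into~$W$ is as required.
\end{proof}

We also need a form of the free set theorem of Erd\H os and Hajnal~\cite{EH58}.

\begin{lemma}\label{lem:free}
For every infinite cardinal~$\sigma$ there is a cardinal $\lambda>\sigma$ with the following property. If~$f$ assigns to each subset of~$\lambda$ of size at most~$a$ a set of size at most~$\sigma$, then there is $W\subseteq\lambda$ with $|W|\ge\sigma$ such that $f(w)\cap W\subseteq w$ for all $w\subseteq W$ with $|w|\le a$.
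\end{lemma}

\begin{proof}
Colour each set $z=\{z_1<\dots<z_{a+1}\}$ by the set of pairs $(i,J)$ with $i\notin J$ and $z_i\in f(z_J)$. For large~$\lambda$ this colouring is constant on a set~$W$ of order type~$\sigma^{++}$. Suppose that a pair $(i,J)$ belongs to the constant value. We can fix all entries but the $i$-th one so that~$\sigma^+$ choices for~$z_i$ remain. All of them lie in $f(z_J)$, which is impossible. So the constant value is empty and~$W$ is as required.
\end{proof}

\section{The generic partite construction}\label{sec:generic}

In this section we prove Proposition~\ref{prop:step}. Let $m$, $(G,\ccG)$, and~$\kappa$ be given. Fix an infinite cardinal~$\nu$ that is at least as large as $\kappa$, $\mu$, $|L^+|$, and $|V(G)|$. Let~$\lambda$ be provided by Lemma~\ref{lem:free} for $\sigma=2^\nu$. We order
\[
	\Omega=V(G)\times\lambda
\]
lexicographically and write $\pi\colon\Omega\to V(G)$ for the projection.

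\subsection{Conditions}
A \emph{condition} is an $m$-tame $L^+$-structure~$p$ such that $V(p)\subseteq\Omega$, $|V(p)|\le\nu$, and~$\pi$ is a homomorphism from~$p$ to~$G$. A condition~$q$ \emph{extends}~$p$ if~$p$ is a substructure of~$q$. Let~$\PP$ be the resulting forcing notion. Tameness only concerns finite substructures, so the union of a chain of at most~$\nu$ conditions is a condition. Thus~$\PP$ is $\nu^+$-closed.

Let~$H$ be the union of a generic filter. It is $m$-tame, and its marked tuples are increasing because~$\pi$ is a homomorphism. Let~$\ccH$ be the set of all increasing embeddings of~$B^+$ into~$H$. Then $(H,\ccH)$ is an induced $m$-tame system, and we have to show that it is Ramsey.

\begin{lemma}\label{lem:cc}
Every antichain in~$\PP$ has size at most~$2^\nu$.
\end{lemma}

\begin{proof}
Consider $(2^\nu)^+$ conditions. Since $(2^\nu)^\nu=2^\nu$, the $\Delta$-system lemma~\cite{J03} allows us to assume that any two of their vertex sets have the same intersection~$Z$. They fall into at most~$2^\nu$ isomorphism types over~$Z$. So two of them, $p$ and~$q$, admit an isomorphism $\iota\colon q\to p$ fixing~$Z$ pointwise.

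Their union is a free union, and~$\pi$ maps it homomorphically to~$G$. Each of its irreducible substructures lies in~$p$ or in~$q$. Moreover, $\iota$ and the identity of~$p$ combine to a homomorphism from the union to~$p$. Hence the union is $m$-tame, and it extends both conditions.
\end{proof}

For the rest of the section let~$p_0$ be a condition forcing that~$\dot\varphi$ is a colouring of $(H,\ccH)$. We extend $\dot\varphi_A$ by the value~$0$ to all $|A|$-subsets of~$\Omega$, and we assume that~$p_0$ decides whether all values are below~$\mu$. It suffices to find an extension of~$p_0$ forcing that~$\dot\varphi$ has the required pullback.

For $A\in\cA$ and $e\subseteq\Omega$ with $|e|=|A|$ choose a maximal antichain $\ccD_{e,A}$ below~$p_0$ whose members decide $\dot\varphi_A(e)$. For $e\subseteq\Omega$ with $|e|\le a$ define the \emph{support}
\[
	S_e=e\cup V(p_0)\cup\bigcup\bigl\{V(r)\colon A\in\cA,\ |A|=|e|,\ r\in\ccD_{e,A}\bigr\}\,.
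\]
By Lemma~\ref{lem:cc} we have $|S_e|\le2^\nu$.

\begin{lemma}\label{lem:theta}
There is a set $\Theta\subseteq\Omega$ which~$\pi$ maps bijectively onto $V(G)$ and which satisfies
\begin{equation}\label{eq:free}
	S_e\cap\Theta=e\qquad\text{for all $e\subseteq\Theta$ with $|e|\le a$.}
\end{equation}
\end{lemma}

\begin{proof}
For $w\subseteq\lambda$ with $|w|\le a$ let $f(w)$ consist of the second coordinates of all vertices in the supports~$S_e$ with $e\subseteq V(G)\times w$. Then $|f(w)|\le2^\nu$. Take~$W$ from Lemma~\ref{lem:free}, choose distinct $\xi_v\in W$ for $v\in V(G)$, and put $\Theta=\{(v,\xi_v)\colon v\in V(G)\}$. Let $e\subseteq\Theta$ have the set~$w$ of second coordinates. If $(v,\xi_v)\in S_e$, then $\xi_v\in f(w)\cap W\subseteq w$, whence $(v,\xi_v)\in e$.
\end{proof}

We use~$\pi$ to identify $V(G)$ with~$\Theta$. This respects the orderings. The case $e=\vn$ of~\eqref{eq:free} shows that $V(p_0)$ is disjoint from~$\Theta$.

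\subsection{Scaffolds}
We now work with structures that contain all of~$G$ and are allowed to violate tameness inside~$G$, but nowhere else.

\begin{dfn}
A \emph{scaffold} is an $L^+$-structure~$Q$ with $V(Q)\subseteq\Omega$ and $|V(Q)|\le\nu$ such that
\begin{enumerate}[label=(\roman*)]
	\item $\pi$ is a homomorphism from~$Q$ to~$G$;
	\item $p_0$ is a substructure of~$Q$ and $Q[\Theta]=G$;
	\item if $m\ge1$, then the requirements (T1) and~(T2) hold for all substructures $Q[X]$ with $X\not\subseteq\Theta$.
\end{enumerate}
\end{dfn}

The disjoint union of $p_0$ and~$G$ is a scaffold. Indeed, let $m\ge1$ and $X\not\subseteq\Theta$. If~$X$ is irreducible, then it lies in~$p_0$. If $|X|\le m$, then $|X\cap\Theta|\le m-1$. So both parts of~$X$ are arboreal and Lemma~\ref{lem:glue} applies.

A \emph{task} is a pair $(e,A)$ with $A\in\cA$ and $e=g[X]$ for some $g\in\ccG$ and $X\in\binom BA$. We write~$A_e$ for the copy of~$A^+$ placed on~$e$ in increasing order. Every tuple of~$A_e$ is a tuple of $G[e]$. If $m\ge1$, then the system is induced and so $A_e=G[e]$.

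A condition $r\in\ccD_{e,A}$ \emph{settles} the task in a scaffold~$Q$ if $V(r)\subseteq V(Q)$ and if, on tuples from $V(r)$, the structure~$r$ agrees
\begin{itemize}
	\item with~$Q$ whenever the tuple has an entry outside~$\Theta$,
	\item and with~$A_e$ whenever all its entries lie in~$\Theta$.
\end{itemize}
The second clause makes sense because $V(r)\cap\Theta\subseteq e$ by~\eqref{eq:free}. A task settled in~$Q$ stays settled in every scaffold having~$Q$ as a substructure.

\begin{lemma}\label{lem:task}
For every scaffold~$Q$ and every task $(e,A)$ there is a scaffold~$Q'$ which has~$Q$ as a substructure and in which the task is settled.
\end{lemma}

\begin{proof}
Put $S=S_e$. Adding a member of $\ccD_{e,A}$ to~$Q$ could complete a forbidden configuration that lies partly outside~$S$. To prevent this we first build a condition that displays all small configurations of~$Q$ separately.

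\smallskip
\noindent\textbf{Stage A: Unfolding the scaffold.}
Start with $Q[S\cap V(Q)]$ and replace the structure on~$e$ by~$A_e$. For $m\ge1$ this replacement changes nothing. Next, for every $Y\subseteq V(Q)$ with $|Y|\le m-1$ and $Y\not\subseteq S$, attach a copy of $Q[Y]$ as follows. Its vertex set~$Y'$ consists of $Y\cap S$ and of one \emph{new} vertex for each $y\in Y\sm S$. This new vertex is taken from $\Omega\sm(S\cup V(Q))$ and has the same projection as~$y$. All new vertices are distinct, which is possible as $\lambda>2^\nu$. Call the resulting structure~$q$.

It has at most~$\nu$ vertices, $\pi$ maps it homomorphically to~$G$, and~$p_0$ is a substructure of it. Every tuple of~$q$ containing a new vertex of~$Y'$ lies in~$Y'$.

\smallskip
\noindent\textbf{Stage B: $q$ is a condition.}
We have to check that~$q$ is $m$-tame and may assume $m\ge1$. Let $f\colon q\to Q$ be the homomorphism that fixes $S\cap V(Q)$ and sends each new vertex to its original.

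Let $q[X]$ be finite and irreducible. Then~$X$ lies in~$S$ or in one of the sets~$Y'$, so~$f$ is an isomorphism from $q[X]$ to $Q[f[X]]$. If $f[X]\not\subseteq\Theta$, then this structure embeds into~$B^+$ because~$Q$ is a scaffold. So let $f[X]\subseteq\Theta$. If $X\subseteq S$, then $X\subseteq e$ by~\eqref{eq:free}, and~$A_e$ embeds into~$B^+$. Otherwise~$X$ contains a new vertex. Then $m\ge2$, so~$G$ satisfies~(T1), and again $q[X]$ embeds into~$B^+$. This proves~(T1).

Now let $|X|\le m$. If $f[X]\not\subseteq\Theta$, then $Q[f[X]]$ is arboreal, and hence so is $q[X]$. So let $f[X]\subseteq\Theta$, which by~\eqref{eq:free} implies
\[
	X\cap S\subseteq e\,.
\]
If $X\subseteq S$, then $q[X]$ embeds into~$B^+$. Otherwise~$X$ contains a new vertex of some set~$Y'$. Put
\[
	X_1=X\cap Y'\qquad\text{and}\qquad X_2=X\sm(Y'\sm S)\,.
\]
Then $q[X]$ is the free union of $q[X_1]$ and $q[X_2]$. Both have at most $m-1$ vertices and are mapped homomorphically to the $(m-1)$-tame structure~$G$, so both are arboreal. Their intersection lies in $X\cap S\subseteq e$, and~$\cA$ is closed under substructures. So Lemma~\ref{lem:glue} shows that $q[X]$ is arboreal. This proves~(T2).

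\smallskip
\noindent\textbf{Stage C: Deciding the colour.}
Since~$q$ extends~$p_0$, some $r\in\ccD_{e,A}$ has a common extension~$s$ with~$q$. Define~$Q'$ on $V(Q)\cup V(r)$ by adding to~$Q$ those tuples of~$r$ that have an entry outside $V(Q)$. Then~$Q$ is a substructure of~$Q'$.

As $V(r)\subseteq S$, we have $V(r)\cap V(Q)=V(r)\cap V(q)$, and on this set~$r$ agrees with~$q$. By the definition of~$q$ it follows that~$r$ settles the task, once we know that~$Q'$ is a scaffold.

Only clause~(iii) needs an argument, so let $m\ge1$. Now~$Q'$ is the free union of $Q$ and~$r$. Its irreducible substructures lie in~$Q$ or in~$r$, which takes care of~(T1).

For~(T2) it suffices to consider sets~$X$ with $|X|\le m$ that are not contained in $V(Q)$. For these, $Y=X\cap V(Q)$ has at most $m-1$ elements. Define $h\colon X\to V(s)$ by fixing $X\cap S$ and sending each vertex of $Y\sm S$ to the corresponding new vertex of~$Y'$. Every tuple of $Q'[X]$ belongs to~$r$ or to $Q[Y]$. In the first case~$h$ fixes it, and in the second case~$h$ sends it to a tuple of~$q$. So~$h$ is a homomorphism from $Q'[X]$ to the $m$-tame structure~$s$, and therefore $Q'[X]$ is arboreal.
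\end{proof}

\subsection{The Ramsey property}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
There are at most~$\nu$ tasks, and the union of a chain of at most~$\nu$ scaffolds is a scaffold. So transfinite recursion based on Lemma~\ref{lem:task} yields a scaffold~$Q$ in which every task $(e,A)$ is settled by some condition~$r_{e,A}$.

Let $\psi_A(e)$ be the ordinal that $r_{e,A}$ forces to be $\dot\varphi_A(e)$, and put $\psi_A(e)=0$ if $(e,A)$ is not a task. Then~$\psi$ is a colouring of $(G,\ccG)$ in the ground model. If~$p_0$ forces the values of~$\dot\varphi$ to be below~$\mu$, then so are those of~$\psi$. As $(G,\ccG)$ is Ramsey, there is $g\in\ccG$ for which the pullback of~$\psi$ is canonical, and homogeneous in the case just mentioned.

Delete from~$Q$ all vertices of~$\Theta$ outside the image of~$g$. On this image replace the structure by the copy of~$B^+$ transported by~$g$. Call the result~$p$. We claim that~$p$ is a condition. It has at most~$\nu$ vertices and~$\pi$ maps it homomorphically to~$G$, which is all we need for $m=0$. If $m\ge1$, then~$g$ is an embedding and so~$p$ is a substructure of~$Q$. Vertex sets of~$p$ that are not contained in~$\Theta$ satisfy (T1) and~(T2) because~$Q$ is a scaffold. The other ones lie in a copy of~$B^+$. This proves the claim.

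Clearly~$p$ extends~$p_0$ and forces $g\in\ccH$. Let $A\in\cA$, $X\in\binom BA$, and $e=g[X]$. By~\eqref{eq:free} we have $V(r_{e,A})\cap\Theta\subseteq e$, so no vertex of $r_{e,A}$ has been deleted. Since $r_{e,A}$ settles its task and $p[e]=A_e$, the condition~$p$ extends $r_{e,A}$. Therefore~$p$ forces
\[
	\dot\varphi_A(g[X])=\psi_A(g[X])
\]
for all such $A$ and~$X$. In other words, $p$ forces that~$\dot\varphi$ and~$\psi$ have the same pullback under~$g$. This shows that $(H,\ccH)$ is Ramsey.
\end{proof}

\section{Consequences and limitations in ZFC}\label{sec:zfc}

\subsection{Unavoidable configurations}
We first show that part~(b) of Theorem~\ref{thm:graphs} is optimal up to homomorphisms, already for finitely many colours. This is a variant of an observation in~\cite{RR23}. For ordered graphs the arrow refers to ordered copies.

\begin{prop}\label{prop:optimal}
Let~$F$ be a non-empty finite ordered graph without isolated vertices and let~$\Phi$ be a forest of copies of~$F$. There is an integer~$r$ such that~$\Phi$ is homomorphic to every ordered graph~$H$ with $H\lra(F)_r$.
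\end{prop}

\begin{proof}
If~$F$ is bipartite, then so is~$\Phi$, and we can map~$\Phi$ to any edge. Otherwise some vertex of~$F$ has both a smaller and a larger neighbour. Consider the finitely many forests that have at most as many copies as~$\Phi$ and are rooted at a vertex or an edge of one copy. The \emph{type} of a vertex or edge of~$H$ is the set of those rooted forests that admit a homomorphism to~$H$ sending the root onto it in increasing order.

Colour each edge~$xy$ with $x<y$ by the types of $xy$, $x$, and~$y$. In a monochromatic copy~$F_\star$ all edges have the same type. Owing to the vertex mentioned above, so have all vertices. By induction on the number of copies, every rooted forest belongs to the corresponding one of these two types: map the copy containing the root to~$F_\star$ and apply the induction hypothesis to the branches attached to it.
\end{proof}

The next two statements are proved by closure arguments of the kind used in~\cite{EH66}.

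\begin{prop}\label{prop:limits}
Let~$H$ be a graph.
\begin{enumerate}[label=\textup{(\alph*)}]
	\item If~$H$ has no subgraph $K_{t,t,t}$ for some positive integer~$t$, then it has an edge colouring with countably many colours and no monochromatic triangle.
	\item If~$\ccH$ is a family of copies of~$K_4$ in~$H$, any two of which share at most two vertices, then~$H$ has an edge colouring with countably many colours and no monochromatic member of~$\ccH$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|V(H)|$. If~$H$ is countable, give each edge its own colour. Otherwise call a vertex set \emph{closed} if it contains, in case~(a), the fewer than~$t$ common neighbours of each $K_{t,t}$ in it and, in case~(b), each member of~$\ccH$ having three vertices in it. Write $V(H)$ as the union of a continuous increasing chain of closed sets~$M_\xi$ of smaller cardinality with $M_0=\vn$. Colour the edges inside each layer $M_{\xi+1}\sm M_\xi$ by the induction hypothesis, using even numbers.

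The remaining edges receive odd numbers. In case~(a) let $z\in M_{\xi+1}\sm M_\xi$. The neighbours of~$z$ in~$M_\xi$ span no $K_{t,t}$, so by~\cite{EH66} they have a proper colouring with odd numbers. Give each edge~$xz$ with $x\in M_\xi$ the colour of~$x$. In case~(b) use the colour~$1$ throughout.

A monochromatic clique of even colour lies in one layer, where the induction hypothesis applies. A monochromatic clique of odd colour has its vertices in distinct layers. In case~(a) the two edges of such a triangle at its highest vertex would have different colours. In case~(b) the highest vertex would belong to a set~$M_\xi$ containing the other three.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triangle}]
Work in a model of the statement in Theorem~\ref{thm:graphs}. If $\chi(G)\le3$, then~$G$ is a subgraph of some $K_{t,t,t}$, and~(i) fails by Proposition~\ref{prop:limits}. If $\chi(G)\ge4$, take~$H$ for $F=K_3$, $\mu=\aleph_0$, and $n=|V(G)|$. By Fact~\ref{fact:forest} all subgraphs of~$H$ on~$n$ vertices are $3$-colourable, so~$H$ does not contain~$G$.
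\end{proof}

\subsection{Finite structures}
For finite structures the forcing can be eliminated from the canonical part of our theorem.

\begin{cor}\label{cor:finite}
For every instance with finite $L$ and~$B$ there is a finite pair $(C,\ccC)$ satisfying \textup{(W2)} and~\textup{(W3)} such that every colouring of the $\cA$-sets of~$C$ is canonical on some member of~$\ccC$.
\end{cor}

\begin{proof}
Take a witness in a forcing extension. Whether a colouring is canonical on a given copy depends only on the equivalence relation ``same colour'' on finitely many $\cA$-sets. The space of all equivalence relations on the $\cA$-sets is compact. So finitely many copies suffice for all colourings, and we restrict the witness to their vertices. The existence of such a finite object is an arithmetical statement, so it also holds in the ground model.
\end{proof}

This adds control over the local structure to the canonical theorem of Pr\"omel and Voigt~\cite{PV85}. It supplies part of the extension to hypergraphs and to colourings of subgraphs asked for in \cite[\S7.1]{ABRRSS}. It gives neither the clean intersections nor the $n$-induced copies considered there.

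\section{Concluding remarks}

\subsection{Other classes of structures}
By~(W3) a witness omits every irreducible structure omitted by~$B$. So the Ne\v set\v ril--R\"odl theorem consistently holds for all well-ordered structures and all numbers of colours. Property~(W2) reaches classes that cannot be described by irreducible obstructions, as it does in the finite theory~\cite{HN19}.

For example, let~$B$ be an ordered metric space with non-zero distances in $\{1,\dots,d\}$, coded by~$d$ binary relations, and take $n=d$. By the triangle inequality, no walk in an $\cA$-forest between two vertices of one copy is shorter than their distance in that copy. By~(W2) the same is true for the copies in~$\ccC$. So the path metric of~$C$, truncated at~$d$, turns~$C$ into a metric space in which these copies are isometric, and~(W1) becomes a Ramsey theorem for such spaces.

\subsection{Finite graphs and infinitely many colours}
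The counterexample of Hajnal and Komj\'ath is uncountable, and by Hajnal's theorem~\cite{H91} finite graphs have Ramsey graphs for all numbers of colours in ZFC. Our proof uses forcing to make the colour of an edge depend on a small support, and we do not know how to do without this.

\begin{nquest}
Is it provable in ZFC that for every finite non-bipartite graph~$F$ there is a graph~$H$ of the same odd girth with $H\lra(F)_{\aleph_0}$?
\end{nquest}

By Corollary~\ref{cor:odd} no counterexample can be constructed in ZFC.

\end{document}
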